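\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
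\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Spectral type of nilsystems for abelian groups]{On the maximal spectral type of nilsystems for abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackelsberg, Richter and Shalom showed that the spectrum of an ergodic nilrotation consists of a discrete part and a Lebesgue part of infinite multiplicity, and Hern\'andez removed the ergodicity assumption. We treat all actions of second countable locally compact abelian groups by translations on a $k$-step nilmanifold. The maximal spectral type is a countable sum of images of Lebesgue measure under polynomial maps of degree at most $k-1$. In the ergodic case every non-atomic term is cylindrical, and all such measures occur. The continuous spectrum is absolutely continuous if and only if its correlations decay, and for ergodic actions this is decided on the $2$-step factor. For $\Z^d$-actions the absolutely continuous part is zero or has infinite Lebesgue spectrum, and we give an algebraic criterion for the absence of singular continuous spectrum.
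\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{$k$-step nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group $G$ of step at most $k$ by a discrete cocompact subgroup $\Gamma$. It carries a unique $G$-invariant probability measure $\mu_X$. Let $A$ be a second countable locally compact abelian group, for example $\Z^d$, $\R^d$ or $\Q$. A continuous homomorphism $\phi\colon A\to G$ makes $A$ act on $X$ by left translations, and we call $(X,\mu_X,\phi)$ a \emph{$k$-step $A$-nilsystem}. Its Koopman representation on $L^2(X)$ is
\[
U_af(x)=f(\phi(a)^{-1}x),\qquad a\in A.
\]
The system is \emph{ergodic} if $U$ fixes only the constants. Neither $G$ nor $X$ is assumed connected. We write $G^0$ for the identity component and $G=G_1\supseteq G_2\supseteq\cdots$ for the lower central series. As usual, $G/G^0$ is taken to be finitely generated; for $A=\Z^d$ this convention plays no role.

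\begin{defn}[Spectral measure and spectral type]
The \emph{spectral measure} of $f\in L^2(X)$ is the finite measure $\sigma_f$ on the dual group $\hat A$ with $\langle U_af,f\rangle=\int\chi(a)\,d\sigma_f(\chi)$ for all $a\in A$. The \emph{maximal spectral type} is a finite measure $\sigma$, unique up to equivalence, such that the spectral measures are exactly the finite measures $\nu\ll\sigma$. We write
\[
L^2(X)=\Hc_{pp}\oplus\Hc_{sc}\oplus\Hc_{ac},\qquad \Hc_c=\Hc_{sc}\oplus\Hc_{ac},
\]
for the splitting into functions whose spectral measure is discrete, singular continuous, or continuous and absolutely continuous with respect to Haar measure. Thus $\Hc_c$ is the orthogonal complement of the eigenfunctions.

For $A=\Z^d$, an invariant subspace has \emph{infinite Lebesgue spectrum} if it is a sum of infinitely many copies of the regular representation. Following \cite{ARS}, the system has \emph{compact-Lebesgue spectrum} if $\Hc_c$ is zero or has infinite Lebesgue spectrum.
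\end{defn}

For a single transformation the spectral type is known.

\begin{thm}[\cite{ARS,Her}]\label{known}
Every $\Z$-nilsystem has compact-Lebesgue spectrum.
\end{thm}

For ergodic systems this goes back to Green \cite{AGH} and Stepin \cite{Stepin} when $G$ is connected and simply connected, and to Host, Kra and Maass \cite{HKM} when $k=2$. The general ergodic case is the main theorem of Ackelsberg, Richter and Shalom \cite{ARS}. Hern\'andez \cite{Her} recently removed the ergodicity assumption.

Theorem~\ref{known} does not extend verbatim to two commuting translations. There is a $\Z^2$-action on the Heisenberg nilmanifold, with every non-trivial element ergodic, whose continuous spectrum is singular and of finite multiplicity (Example~\ref{ex:heis}). The purpose of this paper is to find the statement that holds for all $A$, to show that it is optimal, and to decide when the conclusion of Theorem~\ref{known} survives. Let $A^*$ be the vector space of continuous homomorphisms $A\to\R$, and put $e(x)=e^{2\pi ix}$. Each $v\in A^*$ gives a character $e(v)\in\hat A$.

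\begin{defn}
A \emph{polynomial measure of degree at most $m$} on $\hat A$ is the image of a finite measure equivalent to Lebesgue measure on some $\R^n$ under a map
\[
x\longmapsto \chi\cdot e(P(x)),\qquad P(x)=\sum_{|\alpha|\le m}x^\alpha v_\alpha,
\]
where $\chi\in\hat A$ and $v_\alpha\in A^*$. It is \emph{cylindrical} if $P$ has the form $P(s,y)=sv+Q(y)$, with $s\in\R$, $y\in\R^{n-1}$ and $v\neq0$.
\end{defn}

If $P$ is constant, the measure is a point mass. Otherwise it has no atoms, since some $x\mapsto P(x)(a)$ is a non-constant real polynomial. Countable sums of measures may be finite, and are always weighted so as to have finite mass. Our main result is the following.

\begin{thm}\label{main}
Let $k\geq1$.
\begin{enumerate}[(a)]
\item The maximal spectral type of a $k$-step $A$-nilsystem is a countable sum of polynomial measures of degree at most $k-1$. If the system is ergodic, each term can be taken to be a point mass or cylindrical.
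\item Conversely, every polynomial measure of degree at most $k-1$ is a spectral measure of some $k$-step $A$-nilsystem. If the measure is a point mass or cylindrical, the nilsystem can be taken ergodic. Every countable sum of point masses and cylindrical measures of degree at most $k-1$ is a spectral measure of an ergodic inverse limit of $k$-step $A$-nilsystems.
\end{enumerate}
\end{thm}

The maximal spectral type of an inverse limit is the sum of those of its terms, so the two parts combine into a classification.

\begin{cor}\label{classification}
A finite measure on $\hat A$ is a spectral measure of some ergodic inverse limit of $k$-step $A$-nilsystems if and only if it is absolutely continuous with respect to a countable sum of point masses and cylindrical measures of degree at most $k-1$.
\end{cor}

For $A=\Z^d$ these inverse limits are the $k$-th Host--Kra factors of ergodic systems \cite{HK,CS}.

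We next determine when the singular part is absent. Call $f$ \emph{rigid} if $U_{a_n}f\to f$ in $L^2$ along some sequence $a_n\to\infty$ in $A$.

\begin{thm}\label{dichotomy}
For every $A$-nilsystem the following are equivalent.
\begin{enumerate}[(i)]
\item The spectral measure of every $f\in\Hc_c$ is absolutely continuous.
\item For every $f\in\Hc_c$ we have $\langle U_af,f\rangle\to0$ as $a\to\infty$.
\item No non-zero $f\in\Hc_c$ is rigid.
\end{enumerate}
If the system is ergodic and $G=G^0\phi(A)$, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item The spectral measure of every $f\in\Hc_c$ that is measurable with respect to the $2$-step factor $G/G_3\Gamma$ is absolutely continuous.
\end{enumerate}
\end{thm}

The condition $G=G^0\phi(A)$ is only a normalization; see Remark~\ref{normalization}. Green's theorem says that ergodicity of a nilrotation is decided on the $1$-step factor, and (iv) is a counterpart one step higher. For ergodic $\Z$-nilsystems, property (ii) was also proved in \cite{FK}.

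For $A=\Z^d$ the conditions become algebraic. Let $\fg$ be the Lie algebra of $G$. A subspace of $\fg$ is \emph{rational} if it is spanned by vectors $W$ with $\exp W\in\Gamma$. With $e_1,\dots,e_d$ the standard basis of $\Z^d$, put
\[
D_t=\sum_{i=1}^d t_i\log\Ad(\phi(e_i)),\qquad t\in\R^d.
\]
Let $\fj(t)$ be the smallest rational $\Ad(G)$-invariant subspace of $\fg$ that contains $D_t\fg$.

\begin{thm}\label{Zd}
Consider a $\Z^d$-nilsystem, not necessarily ergodic.
\begin{enumerate}[(a)]
\item The space $\Hc_{ac}$ is zero or has infinite Lebesgue spectrum. The maximal spectral type on $\Hc_{sc}$ is a countable sum of measures, each absolutely continuous with respect to the volume on an analytic submanifold of $\T^d$ of dimension between $1$ and $d-1$.
\item Suppose that $G=G^0\phi(\Z^d)$. The system has compact-Lebesgue spectrum if and only if $\fj(t)$ is the same for all $t\in\R^d\setminus\{0\}$.
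\end{enumerate}
\end{thm}

When $d=1$, part (a) is Theorem~\ref{known}, and the condition in (b) holds trivially.

\begin{rem}
The proofs pass to the suspension of the action and then use the orbit method. Once the suspension is in place, the first sentence of Theorem~\ref{main}(a) follows quickly from theorems of Moore \cite{Moore} and of Corwin and Greenleaf \cite{CG}. The cylindrical property comes from the commutator argument of Parry \cite{Parry} that is used in \cite{ARS}. There are two main new steps. Proposition~\ref{flat} degenerates any rational coadjoint orbit to one whose spectrum is affine, by the argument behind Borel's fixed point theorem. Proposition~\ref{realization} uses a lattice defined over $\Z[\sqrt2]$ to place a prescribed polynomial in the spectrum of an ergodic system.
\end{rem}

\section{Relevant results about nilsystems}

\begin{rem}\label{normalization}
The open subgroup $G^0\phi(A)$ has finitely many orbits on $X$. Each is an invariant nilmanifold of this subgroup, and there is only one if the system is ergodic. Theorems~\ref{main}(a), \ref{dichotomy} and \ref{Zd}(a) hold for $X$ once they hold for each orbit. Until the end of Section~\ref{sec:proofs} we therefore assume that $G=G^0\phi(A)$.
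\end{rem}

\subsection{The suspension}
Let $N$ be the universal cover of $G^0$. We first choose commuting elements $b_1,\dots,b_q\in G$ and an abelian subalgebra $\fb\subseteq\fg$ fixed pointwise by each $\Ad(b_i)$.

If $A=\Z^d$, take $q=d$, $b_i=\phi(e_i)$ and $\fb=0$. For other groups $A$, let $B$ be the closure of $\phi(A)$. It is compactly generated. Indeed, $B/(B\cap G^0)$ embeds in the finitely generated nilpotent group $G/G^0$, and the preimage of $B\cap G^0$ in $N$ is cocompact in a connected subgroup \cite[Chapter II]{Rag}. Take $\fb$ to be the Lie algebra of $B$, and take $b_1,\dots,b_q\in B$ generating $B/B^0$.

In both cases put
\[
C=\Z^q\times\fb,\qquad \theta(n,w)=b_1^{n_1}\cdots b_q^{n_q}\exp w,
\]
and let $U^C$ be the Koopman representation of $\theta\colon C\to G$. In the first case $C=A$ and $U^C=U$. In the second, $\theta$ induces an isomorphism $C/\ker\theta\cong B$. In either case $U$ and $U^C$ have the same invariant vectors.

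The maps $\log\Ad(b_i)$ are commuting nilpotent derivations of $\fg$. They define semidirect products
\[
\fh=\R^q\ltimes\fg,\qquad H=\R^q\ltimes N,\qquad \tilde G=\Z^q\ltimes N\subseteq H.
\]
The subspace $\fa=\R^q\oplus\fb$ is an abelian subalgebra of $\fh$ containing $C$. The covering $N\to G^0$ and the map $n\mapsto\theta(n,0)$ combine into a surjective homomorphism $\psi\colon\tilde G\to G$. It is a local isomorphism, and $\psi(\exp c)=\theta(c)$ for $c\in C$. Put $\Delta=\psi^{-1}(\Gamma)$, so that $\tilde G/\Delta\cong X$. Let $V$ be the Koopman representation of $\fa$ acting on $H/\Delta$ through $\exp$.

\begin{lem}\label{suspension}
The group $H$ is connected, simply connected and nilpotent of step at most $k$, and $\Delta$ is a cocompact lattice in $H$. Moreover:
\begin{enumerate}
\item The restriction $V|_C$ is a multiple of $U^C$. Its part on the $H_3$-invariant functions embeds in a multiple of the part of $U^C$ on the $G_3$-invariant functions.
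\item If the nilsystem is ergodic, then $V$ fixes only the constants.
\item If $A=\Z^d$, then $U$ is equivalent to the restriction to $\Z^d$ of the part of $V$ with spectrum in $[0,1)^d\subseteq\fa^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0=\fz_0\subseteq\dots\subseteq\fz_k=\fg$ be the Lie algebras of the upper central series of $G$. For $g\in G$, the map $\Ad(g)-1$ sends $\fz_j$ into $\fz_{j-1}$. Hence $[\fh,\fz_j]\subseteq\fz_{j-1}$. Since $\R^q$ is abelian, also $[\fh,\fh]\subseteq\fz_{k-1}$. So $\fh$ has step at most $k$. The group $\Delta$ is discrete and cocompact in $\tilde G$, which is closed and cocompact in $H$.

The map $(t,y)\mapsto\exp(t)y$ is a measure-preserving bijection from $[0,1)^q\times X$ to $H/\Delta$. In these coordinates $C$ acts on the second variable only. An $H_3$-invariant function has $G_3$-invariant slices, because $H_3$ is normal in $H$ and contains $\tilde G_3$, and $\psi(\tilde G_3)=G_3$. This proves (1).

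For $F\in L^2(H/\Delta)$ and $t\in\fa$, let $F_t(y)=F(\exp(t)y)$. Then $F_{t+c}=U^C_{-c}F_t$ for $c\in C$, which identifies $V$ with the representation induced from $U^C$. If $F$ is invariant, then $F_t$ is independent of $t$ and is $U^C$-invariant, which gives (2). Finally, by Fourier series, the representation of $\R^d$ induced from the character $e(\lambda)$ of $\Z^d$ is $\bigoplus_{z\in\Z^d}e(\lambda+z)$. Exactly one summand has its parameter in $[0,1)^d$. Induction commutes with direct integrals, and (3) follows.
\end{proof}

\subsection{The orbit method}
We refer to \cite{CGbook} for the following background. The $\Q$-span $\fh_\Q$ of $\log\Delta$ is a rational form of $\fh$, and rationality of vectors, subspaces and functionals refers to it. The terms $\fh_j$ of the lower central series are rational. Since $\Delta\cap N$ is a lattice in $N$, the ideal $\fg$ is rational, and its rational subspaces are those defined in the introduction.

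Kirillov's correspondence attaches to $\ell\in\fh^*$ an irreducible unitary representation $\pi_\ell$ of $H$. It is induced from the character $\exp W\mapsto e(\ell(W))$ of a polarizing subgroup. Its class determines, and is determined by, the orbit
\[
O_\ell=\{\ell\circ\Ad(h):h\in H\}.
\]
If $\ell$ vanishes on an ideal, then $\pi_\ell$ is trivial on the corresponding subgroup. The space $L^2(H/\Delta)$ is a countable direct sum of irreducible representations. We say that $\ell$ \emph{occurs} if $\pi_\ell$ is one of them.

\begin{thm}[Moore \cite{Moore}]\label{moore}
If $\ell$ occurs, then $O_\ell$ contains a rational functional. If $\ell$ is rational, there is $n_0\geq1$ such that $n\ell$ occurs for every multiple $n$ of $n_0$.
\end{thm}

In more detail, Moore proves that if $\log\Delta$ is an additive group, then $\ell$ occurs exactly when $O_\ell$ meets the dual lattice of $\log\Delta$. He also proves that every $\Delta$ lies between two lattices of this kind, with finite indices. Comparing the three $L^2$ spaces gives the statement above.

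\begin{thm}[Corwin--Greenleaf \cite{CG}; see also \cite{Fuj}]\label{restriction}
Let $\fa\subseteq\fh$ be an abelian subalgebra and let $\ell\in\fh^*$. The maximal spectral type of $\pi_\ell|_{\exp\fa}$ is the image, under the restriction map $O_\ell\to\fa^*$, of a finite measure equivalent to the invariant measure on $O_\ell$. The multiplicity at almost every $\lambda\in\fa^*$ is the number of $\exp\fa$-orbits in the fiber over $\lambda$.
\end{thm}

\section{Criteria for cylindrical and affine spectrum}

For $\ell\in\fh^*$ define $P_\ell\colon H\to\fa^*$ by $P_\ell(h)=\ell\circ\Ad(h)|_\fa$. In exponential coordinates, in which Haar measure is Lebesgue measure,
\begin{equation}\label{Pell}
P_\ell(\exp W)(t)=\sum_{i=0}^{k-1}\frac1{i!}\,\ell\bigl((\ad W)^it\bigr),\qquad W\in\fh,\ t\in\fa.
\end{equation}
This is a polynomial of degree at most $k-1$. Let $r(\ell)$ be the maximal rank of its differential. It is attained outside a proper algebraic subset.

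We need to regard the variation of $P_\ell$ as taking place in $A^*$. If $A=\Z^d$, put $\fa_0^*=\fa^*=A^*$. Otherwise let $\fa_0^*$ consist of the functionals on $\fa$ that vanish on $\ker\theta$. Such a functional defines a homomorphism $B\to\R$, and hence an element of $A^*$. Since $\phi(A)$ is dense in $B$, this identifies $\fa_0^*$ with a subspace of $A^*$.

\begin{prop}\label{formula}
Suppose that $\ell$ occurs. Then $P_\ell-P_\ell(1_H)$ takes values in $\fa_0^*$, and $e(P_\ell(1_H))$ defines a character $\chi_\ell$ of $A$. Let $\nu_\ell$ be the polynomial measure defined by
\[
h\longmapsto\chi_\ell\cdot e\bigl(P_\ell(h)-P_\ell(1_H)\bigr).
\]
The maximal spectral type of $U$ is $\sum_\ell\nu_\ell$, where $\ell$ runs over rational representatives of the orbits that occur. If $\ell$ occurs and vanishes on $\fh_3$, then $\nu_\ell$ is the spectral measure of a $G_3$-invariant function.
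\end{prop}

\begin{proof}
The map $h\mapsto\ell\circ\Ad(h)$ carries the Haar measure class of $H$ to the invariant measure class of $O_\ell$. By Theorem~\ref{restriction}, the maximal spectral type of $\pi_\ell|_{\exp C}$ is therefore the image of Haar measure under $h\mapsto e(P_\ell(h))|_C$. By Lemma~\ref{suspension}(1) and Theorem~\ref{moore}, the sum of these measures is the maximal spectral type of $U^C$. If $\ell$ vanishes on $\fh_3$, then $\pi_\ell$ is trivial on $H_3$, so its measure comes from a $G_3$-invariant function. This finishes the case $A=\Z^d$.

In the other case, $U^C$ is trivial on $\ker\theta$. So for $c\in\ker\theta$ we have $P_\ell(h)(c)\in\Z$ for almost every $h$, and by continuity $P_\ell(h)(c)$ is a constant integer. Hence $P_\ell-P_\ell(1_H)$ takes values in $\fa_0^*$, and $e(P_\ell(1_H))$ descends to $B$. The spectral measures for $A$ are the images of those for $B$ under $\hat B\to\hat A$, which gives the result.
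\end{proof}

Thus $\nu_\ell$ is a point mass if $r(\ell)=0$ and has no atoms otherwise. The next lemma is the only place in this section where ergodicity is used.

\begin{lem}\label{cylinder}
Suppose that the nilsystem is ergodic. Let $\ell$ be rational and non-zero on $\fh_2$. Then there are $Y\in\fh$ and a non-zero $v\in\fa^*$ with
\[
P_\ell(\exp(sY)h)=P_\ell(h)+sv\qquad\text{for all }s\in\R,\ h\in H.
\]
\end{lem}

\begin{proof}
Let $j\geq2$ be the largest index with $\ell|_{\fh_j}\neq0$. Choose a rational $Y\in\fh_{j-1}$ for which the rational functional $\xi=\ell([Y,\cdot\,])$ is non-zero. Since $[\fh_{j-1},\fh_2]\subseteq\fh_{j+1}$, the functional $\xi$ vanishes on $\fh_2$. Consequently
\[
\ell\circ\Ad(\exp sY)=\ell+s\xi,\qquad \xi\circ\Ad(h)=\xi.
\]
This gives the identity with $v=\xi|_\fa$.

The map $\xi\circ\log\colon H\to\R$ is a homomorphism. It sends the finitely generated group $\Delta$ into $\frac1n\Z$ for some $n\ge1$. So $h\Delta\mapsto e(n\xi(\log h))$ is a non-constant function on $H/\Delta$. If $v=0$, it is $V$-invariant, contrary to Lemma~\ref{suspension}(2).
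\end{proof}

Let $\fj$ be the smallest rational ideal of $\fh$ containing $[\fa,\fh]$. For $\xi\in\fj^*$, let $\rk(\xi)$ be the rank of the bilinear form $(t,W)\mapsto\xi([W,t])$ on $\fa\times\fh$. Differentiating $P_\ell(h\exp sW)$ at $s=0$ gives
\begin{equation}\label{rank}
r(\ell)=\max_{h\in H}\ \rk\bigl(\ell\circ\Ad(h)|_\fj\bigr).
\end{equation}

\begin{lem}\label{rankzero}
A rational $\ell$ has $r(\ell)=0$ if and only if it vanishes on $\fj$. If the nilsystem is ergodic, then $\fj=\fh_2$.
\end{lem}

\begin{proof}
If $\ell$ vanishes on the ideal $\fj$, then $r(\ell)=0$ by \eqref{rank}. Conversely, if $r(\ell)=0$, then $[\fa,\fh]$ lies in the ideal $\bigcap_h\ker(\ell\circ\Ad(h))$. This ideal is rational, since it is the common kernel of the functionals $\ell\circ\ad W_1\circ\dots\circ\ad W_n$ with $n\geq0$ and $W_i\in\fh_\Q$. So it contains $\fj$, and $\ell|_\fj=0$.

Clearly $\fj\subseteq\fh_2$. If the inclusion is strict, some rational $\ell$ vanishes on $\fj$ but not on $\fh_2$. Then $P_\ell$ is constant, which is impossible for an ergodic system by Lemma~\ref{cylinder}.
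\end{proof}

The following proposition shows that the least dimension in the continuous spectrum is always attained by an affine piece.

\begin{prop}\label{flat}
Let $\ell$ be rational with $r(\ell)\geq1$. There is a rational $\ell'$ that occurs, vanishes on $[\fh,\fj]$, and satisfies $1\le r(\ell')\le r(\ell)$. For this functional,
\begin{equation}\label{affine}
P_{\ell'}(\exp W)(t)=\ell'(t)+\ell'([W,t]).
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega\subseteq\fj^*$ be the closure of $\{c\,\ell\circ\Ad(h)|_\fj: c\in\R,\ h\in H\}$. It is a closed $H$-invariant cone. The condition $\rk\le r(\ell)$ is closed and invariant under scaling, so by \eqref{rank} it holds on $\Omega$.

Choose a rational basis $W_1,\dots,W_n$ of $\fh$ such that each span $\fh^{(i)}$ of $W_1,\dots,W_i$ is an ideal. We construct non-zero rational $\xi_0,\dots,\xi_n\in\Omega$ with $\xi_i$ vanishing on $[\fh^{(i)},\fj]$. Start with $\xi_0=\ell|_\fj$, which is non-zero by Lemma~\ref{rankzero}. Given $\xi_{i-1}$, let $m\geq0$ be the largest integer with $\xi_{i-1}\circ(\ad W_i)^m\neq0$ on $\fj$, and put
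\[
\xi_i=\xi_{i-1}\circ(\ad W_i)^m=\lim_{s\to\infty}m!\,s^{-m}\,\xi_{i-1}\circ\Ad(\exp sW_i).
\]
The first expression shows that $\xi_i$ is rational, and the second that it lies in $\Omega$. It vanishes on $[W_i,\fj]$ by the maximality of $m$. It vanishes on $[\fh^{(i-1)},\fj]$ because this subspace is an ideal on which $\xi_{i-1}$ vanishes.

So $\xi_n$ vanishes on $[\fh,\fj]$. Extend it to a rational functional on $\fh$, and let $\ell'$ be a positive multiple of the extension that occurs (Theorem~\ref{moore}). For $t\in\fa$ and $i\geq2$ we have $(\ad W)^it\in[\fh,\fj]$, so \eqref{Pell} reduces to \eqref{affine}. Hence $r(\ell')=\rk(\xi_n)\le r(\ell)$. Finally $r(\ell')\geq1$ by Lemma~\ref{rankzero}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The first assertion follows from Proposition~\ref{formula} and \eqref{Pell}. Suppose that the system is ergodic, and let $\ell$ be a rational functional that occurs. If $\ell$ vanishes on $\fh_2$, then $\nu_\ell$ is a point mass. Otherwise take $Y$ and $v$ from Lemma~\ref{cylinder}. Being a difference of two values of $P_\ell$, the functional $v$ lies in $\fa_0^*$, so it is a non-zero element of $A^*$. The map $(s,h)\mapsto\exp(sY)h$ carries the Haar measure class of $\R\times H$ to that of $H$. Hence $\nu_\ell$ is equivalent to the cylindrical measure defined by
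\[
(s,h)\longmapsto\chi_\ell\cdot e\bigl(sv+P_\ell(h)-P_\ell(1_H)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The Riemann--Lebesgue lemma gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear.

Suppose that (i) fails. By Proposition~\ref{formula}, there is a rational $\ell$ that occurs, has $r(\ell)\geq1$, and for which $\nu_\ell$ is not absolutely continuous. Take $\ell'$ from Proposition~\ref{flat}. By \eqref{affine}, the measure $\nu_{\ell'}$ is carried by $\chi_{\ell'}\cdot e(E)$ for a subspace $E\subseteq A^*$ with
\[
1\le\dim E=r(\ell')\le r(\ell).
\]
It is the spectral measure of a non-zero $f\in\Hc_c$. In the ergodic case $[\fh,\fj]=\fh_3$ by Lemma~\ref{rankzero}, so we may take $f$ to be $G_3$-invariant. We will show that $f$ is rigid. Then (iii) fails. So does (iv), since a non-zero rigid function cannot have an absolutely continuous spectral measure.

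Let $\ev\colon A\to E^*$ be the homomorphism $\ev(a)(v)=v(a)$. We claim that it is not proper. Suppose that it is. Then its kernel $K$ is compact, and $A/K$ is isomorphic to the closed subgroup $\ev(A)$, which spans $E^*$. Hence $A/K\cong\R^{p}\times\Z^{p'}$ with $p+p'=\dim E$. Every element of $A^*$ vanishes on $K$, so $A^*=E$. Moreover $e\colon E\to\hat A$ is a covering of the open subgroup $K^\perp\cong\R^p\times\T^{p'}$. The polynomial $P_\ell-P_\ell(1_H)$ takes values in $A^*=E$ and has generic rank $r(\ell)\geq\dim E$. It is therefore a submersion almost everywhere. This makes $\nu_\ell$ absolutely continuous, a contradiction.

So there is a sequence $a_n\to\infty$ with $\ev(a_n)$ bounded. After passing to a subsequence, both $\ev(a_n)$ and $\chi_{\ell'}(a_n)$ converge. Choose $m_n>n$ so large that $a_n'=a_{m_n}-a_n\to\infty$. Then $\chi_{\ell'}(a'_n)\to1$, and $v(a_n')\to0$ for every $v\in E$. By dominated convergence,
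\[
\|U_{a_n'}f-f\|^2=\int|\chi(a_n')-1|^2\,d\nu_{\ell'}(\chi)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Zd}]
Here $\fa=\R^d$ and $\fh=\R^d\ltimes\fg$, with $[t,W]=D_tW$ for $W\in\fg$.

(a) Apply the constant rank theorem on the open set of full measure where $P_\ell$ has rank $r(\ell)$. It shows that $\nu_\ell$ is a countable sum of measures, each absolutely continuous with respect to the volume on an analytic submanifold of dimension $r(\ell)$. So $\nu_\ell$ is discrete if $r(\ell)=0$, singular continuous if $0<r(\ell)<d$, and absolutely continuous if $r(\ell)=d$. This gives the description of $\Hc_{sc}$.

Suppose that $\Hc_{ac}\neq0$, and take a rational $\ell$ with $r(\ell)=d$. As $P_\ell$ is a submersion at some point, the image of Haar measure under $P_\ell$ dominates Lebesgue measure on some ball $B(\lambda_0,\varepsilon)\subseteq\fa^*$.

For $z\in\Z^d$, let $\ell_z\in\fh^*$ vanish on $\fg$ and equal $z$ on $\fa$. The corresponding character of $H$ is trivial on $\tilde G\supseteq\Delta$, so it is a function on $H/\Delta$. Multiplication by such functions shows that adding $\ell_z$ to a functional that occurs gives another that occurs. By Theorem~\ref{moore}, therefore, $n\ell+\ell_z$ occurs for every $z$ and every multiple $n$ of some $n_0$. Also
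\[
P_{n\ell+\ell_z}=nP_\ell+z.
\]
For each large multiple $n$ of $n_0$, choose $z_n$ with $B(n\lambda_0+z_n,n\varepsilon)\supseteq[0,1)^d$. By Theorem~\ref{restriction}, the restriction of $\pi_{n\ell+\ell_{z_n}}$ to $\exp\fa$ contains the multiplication representation on $L^2([0,1)^d)$.

These representations of $H$ are pairwise inequivalent. Indeed, let $j\geq2$ be the largest index with $\ell|_{\fh_j}\neq0$. Every point of the orbit of $n\ell+\ell_{z_n}$ restricts to $n\ell|_{\fh_j}$ on $\fh_j$. Thus $V$ contains infinitely many orthogonal copies of $L^2([0,1)^d)$. By Lemma~\ref{suspension}(3), $U$ contains infinitely many orthogonal copies of the regular representation. Hence $\Hc_{ac}$ has infinite Lebesgue spectrum.

(b) Since $G=G^0\phi(\Z^d)$, the $\Ad(G)$-invariant subspaces of $\fg$ are the ideals of $\fh$ contained in $\fg$. So $\fj(t)$ is the smallest rational ideal of $\fh$ containing $[t,\fh]$, and $\fj=\sum_t\fj(t)$. By (a), it suffices to show that $\Hc_{sc}\ne0$ if and only if $\fj(t)\neq\fj$ for some $t\neq0$.

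Suppose that $\fj(t)\neq\fj$ with $t\ne0$. Choose a rational $\ell$ that vanishes on $\fj(t)$ but not on $\fj$, and scale it so that it occurs. Then $r(\ell)\geq1$ by Lemma~\ref{rankzero}. By \eqref{Pell} the function $h\mapsto P_\ell(h)(t)$ is constant, so $r(\ell)<d$. Hence $\Hc_{sc}\neq0$.

Conversely, suppose that $0<r(\ell)<d$ for some rational $\ell$, and take $\ell'$ from Proposition~\ref{flat}. Since $r(\ell')<d$, there is $t\neq0$ with $\ell'([t,\fh])=0$. The rational subspace $\fj\cap\ker\ell'$ contains $[\fh,\fj]$, so it is an ideal. It contains $[t,\fh]$, and it is smaller than $\fj$ because $r(\ell')\geq1$. Hence $\fj(t)\neq\fj$.
\end{proof}

\section{Realization of polynomial measures}

We use the following classical facts. Let $G$ be a connected, simply connected nilpotent Lie group with lattice $\Gamma$. A translation of $G/\Gamma$ is ergodic if and only if the induced rotation of the torus $G/G_2\Gamma$ is ergodic. In that case all its eigenfunctions factor through this torus. See \cite{AGH,Leib} and \cite[Section 2]{ARS}. We also use that the product of two ergodic $A$-systems is ergodic when they have no common non-trivial eigenvalue.

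\begin{prop}\label{realization}
Let $k\geq2$, $m\ge1$ and $v\in A^*$, and let $Q\colon\R^m\to A^*$ be a polynomial of degree at most $k-1$. There is a $k$-step $A$-nilsystem $X$ that has the polynomial measure defined by $(s,x)\mapsto e(sv+Q(x))$ as a spectral measure. If $v\neq0$ and $Y$ is an ergodic $A$-system on a standard probability space, then $X$ can be chosen so that $X\times Y$ is ergodic.
\end{prop}

\begin{proof}
\emph{The nilmanifold.} Let $\mathcal P$ be the space of real polynomials on $\R^m$ of degree at most $k-1$. Let $F=\mathcal P\rtimes\R^m$, with the law
\[
(p,y)(\tilde p,\tilde y)=\bigl(p+\tilde p(\cdot+y),\,y+\tilde y\bigr).
\]
For $j\geq2$ the group $F_j$ consists of the polynomials of degree at most $k-j$. So $F$ is $k$-step nilpotent. It acts unitarily on $L^2(\R^m)$ by
\[
\rho(p,y)f(x)=e(p(x))f(x+y).
\]
Let $R=\Z[\sqrt2]$, and denote Galois conjugation by a prime. Let $F(R)$ be the subgroup of pairs $(p,y)$ for which the coefficients of $p$ and the coordinates of $y$ lie in $R$. Put
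\[
G=F\times F,\qquad\Gamma=\{(\gamma,\gamma'):\gamma\in F(R)\},\qquad X=G/\Gamma.
\]
The group $\Gamma$ meets $\mathcal P^2$ in a lattice and projects onto the lattice $\Lambda=\{(u,u'):u\in R^m\}$ of $\R^{2m}$. Hence it is discrete and cocompact.

\emph{A subrepresentation of $L^2(X)$.} Let $\tau=\rho\otimes\rho$, a representation of $G$ on $L^2(\R^{2m})$. For $f\in C_c(\R^{2m})$ consider the Weil--Brezin type sum
\[
\Theta f(g\Gamma)=\sum_{u\in\Lambda}\bigl(\tau(g^{-1})f\bigr)(u).
\]
It is well defined on $X$, because summation over $\Lambda$ is invariant under $\tau(\Gamma)$. Indeed, if $p$ has coefficients in $R$ and $u\in R^m$, then $p(u)+p'(u')$ is the trace of an element of $R$, hence an integer. The map $\Theta$ intertwines $\tau$ with the action of $G$ on functions on $X$.

Writing $g^{-1}=((p_1,y_1),(p_2,y_2))$, we have
\[
\Theta f(g\Gamma)=\sum_{(u_1,u_2)\in\Lambda}e\bigl(p_1(u_1)+p_2(u_2)\bigr)\,f(u_1+y_1,u_2+y_2).
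\]
As functions of $(p_1,p_2)$, the exponentials are characters of the torus $\mathcal P^2/(\Gamma\cap\mathcal P^2)$. They are distinct, since $\mathcal P$ contains the linear polynomials. Integrate $|\Theta f|^2$ first over this torus and then over $(y_1,y_2)\in\R^{2m}/\Lambda$. The result is a fixed positive multiple of $\|f\|^2$. So $\tau$ is a subrepresentation of $L^2(X)$.

\emph{The action.} Let $W=(p_0,w)$ be an element of the Lie algebra $\mathcal P\oplus\R^m$ of $F$, with $w\neq0$. Write $Q_a(x)=Q(x)(a)$, and define
\[
\phi(a)=\bigl(\exp(v(a)W),\ (Q_a,0)\bigr)\in G.
\]
This is a continuous homomorphism. Choose a polynomial $\tilde p$, of any degree, with directional derivative $\partial_w\tilde p=p_0$. Then
\[
\exp(sW)=\bigl(\tilde p(\cdot+sw)-\tilde p,\ sw\bigr).
\]
So multiplication by $e(\tilde p)$ conjugates $\rho(\exp sW)$ to translation by $sw$. After a Fourier transform in the first variable, $\tau(\phi(a))$ becomes multiplication by
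\[
e\bigl((w\cdot\eta)\,v(a)+Q(x)(a)\bigr)\qquad\text{on }L^2(\R^m\times\R^m,d\eta\,dx).
\]
The maximal spectral type of this representation is the required measure.

\emph{Ergodicity.} Suppose that $v\neq0$, and fix $a_0$ with $v(a_0)\neq0$. Let $S\subseteq S^1$ be the countable group of values $\chi(a_0)$, where $\chi$ runs over the eigenvalues of $Y$.

Taking as coordinates $y$ and the coefficients of $p$ of degree $k-1$, we identify $F/F_2$ with some $\R^n$. Then
\[
G/G_2\Gamma=(\R^n\times\R^n)/\{(u,u'):u\in R^n\}.
\]
Let $e(\xi_1\cdot z_1+\xi_2\cdot z_2)$ be a non-trivial character of this torus. Since $R^n$ is dense in $\R^n$, we must have $\xi_1\neq0$. The value of the character at $\phi(a_0)$ is $e(v(a_0)\,\xi_1\cdot\overline W+c)$, where $\overline W$ is the image of $W$ in $\R^n$ and $c$ does not depend on $W$.

There are countably many characters, so we can choose $W$ such that none of these values lies in $S$. As $1\in S$, translation by $\phi(a_0)$ is ergodic on $X$. Its non-constant eigenfunctions have eigenvalues outside $S$. Hence the $A$-system $X$ is ergodic and shares no non-trivial eigenvalue with $Y$.
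\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
For $\chi\in\hat A$, the action of $A$ by rotations on $\overline{\chi(A)}\subseteq S^1$ is an ergodic $1$-step nilsystem $Y$ with eigenvalue $\chi$. This settles point masses, and with them the first two assertions for $k=1$.

Let $k\ge2$. If $g$ is an eigenfunction of $Y$ with eigenvalue $\chi$ and norm one, then the spectral measure of $f\otimes g$ on $X\times Y$ is the translate of $\sigma_f$ by $\chi$. The first two assertions now follow from Proposition~\ref{realization}, with $v=0$ for an arbitrary polynomial measure and $v\neq0$ for a cylindrical one.

Finally, consider a countable sum of point masses and cylindrical measures. Let $\Sigma\subseteq\hat A$ be the countable group generated by the atoms and by the characters $\chi$ in the definitions of the cylindrical terms. Give $\Sigma$ the discrete topology, and let $Y_0$ be the rotation action of $A$ on its compact dual. This system is ergodic and has eigenvalue group $\Sigma$. It is the inverse limit of the $1$-step nilsystems dual to the finitely generated subgroups of $\Sigma$.

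Apply Proposition~\ref{realization} to the cylindrical terms one at a time, choosing $X_j$ so that $Y_j=X_j\times Y_{j-1}$ is ergodic. The product $Y_0\times\prod_jX_j$ is an ergodic inverse limit of $k$-step nilsystems. Every term of the sum is absolutely continuous with respect to its maximal spectral type, and hence so is the sum.
\end{proof}

\appendix

\section{Examples of $\Z^d$-nilsystems}

The first example shows that both the Lebesgue type and the infinite multiplicity in Theorem~\ref{known} can fail for $\Z^2$.

\begin{example}\label{ex:heis}
Let $G/\Gamma$ be the standard Heisenberg nilmanifold, with Lie algebra basis $X_1,X_2$ and $Z=[X_1,X_2]$. Take $1,\eta,\kappa$ linearly independent over $\Q$, and $1,\alpha,\beta$ linearly independent over $\Q(\eta)$. Put $W=\alpha X_1+\beta X_2$ and
\[
\phi(e_1)=\exp W,\qquad\phi(e_2)=\exp(\eta W+\kappa Z).
\]
For $n\neq0$, the element $\phi(n)$ rotates the torus $G/G_2\Gamma$ by $(n_1+n_2\eta)(\alpha,\beta)$, so it is ergodic.

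The functions with central character $m\neq0$ form $|m|$ copies of the Schr\"odinger representation, in which the flow $\exp(tW)$ has simple Lebesgue spectrum. On this space the $\Z^2$-action thus has multiplicity $|m|$, and its spectral type is Lebesgue measure on the line
\[
L_m=\{(s,\eta s+m\kappa):s\in\R\}\subseteq\T^2.
\]
These lines are injectively immersed and pairwise disjoint. So the continuous spectrum is purely singular, and its multiplicities are exactly the positive integers.
\end{example}

\begin{example}
Let $G$ be the Heisenberg group of dimension $2n+1$. Then $\fj(t)$ is zero if $\sum t_i\log\phi(e_i)$ is central, and is the center otherwise. By Theorem~\ref{Zd}(b), a non-central $\Z^d$-action has compact-Lebesgue spectrum exactly when the images of the $\phi(e_i)$ in $G/G_2\cong\R^{2n}$ are linearly independent over $\R$.
\end{example}

A cylindrical measure on $\T^2$ is absolutely continuous either on a line or on $\T^2$. By Theorem~\ref{main}, the spectrum of an ergodic $\Z^2$-nilsystem of any step therefore consists of atoms, lines and possibly a Lebesgue part. From $d=3$ on, the spectrum can detect the step.

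\begin{example}
Let $k\geq3$, and let $\nu$ be the cylindrical measure on $\T^3$ defined by $(s,x)\mapsto(s,x,x^{k-1})$. By Theorem~\ref{main}(b), it is a spectral measure of an ergodic $k$-step $\Z^3$-nilsystem.

Let $\nu'$ be defined by a polynomial $(P_1,P_2,P_3)$ of degree at most $k-2$. If $P_2$ is constant, then $\nu'$ is carried by a $\nu$-null set. If not, the polynomial $P_3+n_3-(P_2+n_2)^{k-1}$ is non-zero for all integers $n_2,n_3$, so $\nu'$ gives no mass to the surface carrying $\nu$. In both cases $\nu\perp\nu'$. By Theorem~\ref{main}(a), this nilsystem is not spectrally isomorphic to any inverse limit of $(k-1)$-step nilsystems.
\end{example}

When $A$ is not finitely generated, its Host--Kra factors need not be inverse limits of nilsystems, and our results do not describe them.

\begin{question}
Let $A$ be a countable abelian group. Are conditions (i)--(iii) of Theorem~\ref{dichotomy} equivalent for every Host--Kra factor of an ergodic $A$-system?
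\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} E.~Ackelsberg, F.~K. Richter, and O.~Shalom. On the maximal spectral type of nilsystems. \emph{Proc. Amer. Math. Soc. Ser. B}, 11:469--480, 2024.

\bibitem{AGH} L.~Auslander, L.~Green, and F.~Hahn. \emph{Flows on homogeneous spaces}. Annals of Mathematics Studies 53, Princeton University Press, 1963.

\bibitem{CS} P.~Candela and B.~Szegedy. Nilspace factors for general uniformity seminorms, cubic exchangeability and limits. \emph{Mem. Amer. Math. Soc.}, 287, 2023.

\bibitem{CG} L.~Corwin and F.~P. Greenleaf. Spectrum and multiplicities for restrictions of unitary representations in nilpotent Lie groups. \emph{Pacific J. Math.}, 135:233--267, 1988.

\bibitem{CGbook} L.~Corwin and F.~P. Greenleaf. \emph{Representations of nilpotent Lie groups and their applications. Part I}. Cambridge University Press, 1990.

\bibitem{FK} N.~Frantzikinakis and B.~Kuca. Degree lowering for ergodic averages along arithmetic progressions. arXiv:2212.09819.

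\bibitem{Fuj} H.~Fujiwara. Sur les restrictions des repr\'esentations unitaires des groupes de Lie r\'esolubles exponentiels. \emph{Invent. Math.}, 104:647--654, 1991.

\bibitem{Her} F.~Hern\'andez. Structure and spectrum of nonergodic nilsystems. arXiv:2602.21021, 2026.

\bibitem{HK} B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.}, 161:397--488, 2005.

\bibitem{HKM} B.~Host, B.~Kra, and A.~Maass. Complexity of nilsystems and systems lacking nilfactors. \emph{J. Anal. Math.}, 124:261--295, 2014.

\bibitem{Leib} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. \emph{Ergodic Theory Dynam. Systems}, 25:201--213, 2005.

\bibitem{Moore} C.~C. Moore. Decomposition of unitary representations defined by discrete subgroups of nilpotent groups. \emph{Ann. of Math.}, 82:146--182, 1965.

\bibitem{Parry} W.~Parry. Spectral analysis of $G$-extensions of dynamical systems. \emph{Topology}, 9:217--224, 1970.

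\bibitem{Rag} M.~S. Raghunathan. \emph{Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem{Stepin} A.~M. Stepin. Flows on solvable manifolds. \emph{Uspekhi Mat. Nauk}, 24(5):241--242, 1969.

\end{thebibliography}

\end{document}
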